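# Exact ground state degeneracy of the XYZ magnet on corner-sharing triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the kagome XYZ magnet of any spin, with pairwise distinct couplings on the Palle–Benton line, we determine the whole ground space and prove that the residual entropy equals the entropy of three-colorings.

## 1. Introduction

Product vectors parametrized by an elliptic curve were found by Baxter [1] in his study of the eight-vertex model and the XYZ chain. Granovskii and Zhedanov [2] extended them to arbitrary spin, and their existence on general graphs is now well understood (see the review [3]). As a rule they lie in the middle of the spectrum. On lattices made of triangles they can be ground states, as Momoi and Suzuki [4] observed for the triangular XXZ model with anisotropy $-1/2$.

On the kagome lattice the effect is much stronger. Changlani, Kochkov, Kumar, Clark and Fradkin [5] showed that, at the same anisotropy, every three-coloring of the lattice gives product ground states. Palle and Benton [6] then found that this persists in the spin-$\frac12$ XYZ model along the whole line

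$$J_xJ_y+J_yJ_z+J_zJ_x=0,\qquad J:=J_x+J_y+J_z>0. \tag{1.1}$$

Three points of this line are XXZ models and three are Ising models. At all other points the couplings are pairwise distinct.

These constructions do not determine the ground space. The terms of the Hamiltonian do not commute, the product states are linearly dependent, and entangled ground states might exist outside their span. Palle and Benton expected the degeneracy to grow exponentially, and they left the existence of additional ground states open. At the XXZ point, exact diagonalization found additional states on small tori but none on the open clusters examined [5]. Dmitriev and Krivnov counted the ground states exactly for sawtooth chains and for a special model on the Tasaki lattice [7, 8]. For the kagome lattice they used the number of colorings as an estimate [8].

In this paper we solve the problem at every point of (1.1) with pairwise distinct couplings. We obtain an exact formula for the degeneracy, valid for any spin and for both open and periodic clusters. There are no additional ground states, with one exception: a spin-$\frac12$ cluster with a single ring of triangles has exactly one.

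The idea is to regard all the product states together as one algebraic curve. Its components are elliptic curves labeled by colorings, and they meet according to the two-colored chains of the colorings. The Riemann–Roch theorem then counts the independent product states. The main difficulty is completeness, because the local constraints form an overdetermined system. We handle it by writing down the relations among the constraints, one for each cycle of the lattice.

Describing product solutions of a frustration-free Hamiltonian by polynomial equations is a familiar device [9, 10]. The algebra attached to a double root in Sec. 4 is a one-parameter version of one that occurs in $sl_3$ link homology [11]. The use of a complex which is exact away from a curve goes back to Gruson, Lazarsfeld and Peskine [12], and the vanishing argument of Sec. 4 is of the kind developed in [13]. Otherwise we use only standard algebraic geometry [14].

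The result is stated in Sec. 2. Sections 3 and 4 describe the product states of one triangle and of a cluster. Sections 5 and 6 contain the cohomological computations, and Sec. 7 assembles the proof. Examples are collected in Sec. 8, and open points in Sec. 9. Appendix A proves a fact about graphs, and Appendix B treats the exceptional case.

## 2. The main result

A *cluster* is a finite set of triangles in which every site belongs to one or two triangles. Its graph $G$ has the triangles as vertices and the shared sites as edges. The remaining sites are *boundary sites*. We always assume that

*$G$ is connected, and every cycle of $G$ has even length at least six.*

In particular, two triangles share at most one site. The assumption holds for every connected open piece of the kagome or hyperkagome lattice. It also holds for every periodic kagome cluster in which no loop of fewer than six triangles winds around the torus.

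Let $N$ be the number of sites, $V$ the number of triangles, $b$ the number of boundary sites, and $r$ the number of independent cycles of $G$. Counting the corners of the triangles gives

$$V=2r-2+b,\qquad N=3r-3+2b. \tag{2.1}$$

Each site carries a spin $S\ge\frac12$. The Hamiltonian is

$$\mathbf H=\sum_v\mathbf h_v,\qquad \mathbf h_v=S^2J+\sum_{\{i,j\}\subset v}\ \sum_{\alpha=x,y,z}J_\alpha S_i^\alpha S_j^\alpha , \tag{2.2}$$

where $v$ runs over the triangles.

A *coloring* $c$ assigns the colors $1,2,3$ to the sites so that every triangle carries all three. Colorings exist by König's edge-coloring theorem, since $G$ is bipartite. Let $Z$ be their number. Choose two colors, and in each triangle join the two sites of these colors. The resulting paths and rings are the *chains* (Kempe chains) of $c$. Let $K(c)$ be the total number of chains for the three pairs of colors.

Put $\kappa=(J_x-J_y)/(J_x+J_y)$, and let $E\subset(\mathbb P^1)^3$ be the curve

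$$f:=\kappa+z_1z_2+z_2z_3+z_3z_1=0,\qquad g:=z_1+z_2+z_3+\kappa z_1z_2z_3=0 . \tag{2.3}$$

A coloring $c$ and a point $z\in E$ define the product state

$$\Psi_c(z)=\bigotimes_i\bigl(|\!\uparrow\rangle+z_{c(i)}|\!\downarrow\rangle\bigr)^{\otimes 2S}, \tag{2.4}$$

where the value $\infty$ stands for $|\!\downarrow\rangle$.

**Theorem.** *Let the couplings satisfy (1.1) and be pairwise distinct. Then $\mathbf H\ge0$, and the states (2.4) span a subspace of $\ker\mathbf H$ of dimension*

$$D=\frac13\sum_c\bigl(2SN+3-K(c)\bigr). \tag{2.5}$$

*This subspace is the whole ground space unless $S=\frac12$ and $r=1$. In that case the ground space has dimension $D+1$.*

We shall see in Sec. 4 that $0\le K(c)-3<N/2$. Hence

$$\tfrac13\bigl(2S-\tfrac12\bigr)NZ\le\dim\ker\mathbf H\le\tfrac23SNZ+1 . \tag{2.6}$$

Along any sequence of clusters with $N\to\infty$, the difference between $N^{-1}\ln\dim\ker\mathbf H$ and $N^{-1}\ln Z$ therefore tends to zero. *The residual entropy is the entropy of colorings, whatever the spin and the couplings.* For the periodic kagome lattice Baxter [15] evaluated the latter by the Bethe ansatz. His value, which we quote and do not rederive, is

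$$\frac13\ln\frac{3\,\Gamma(1/3)^3}{4\pi^2}=0.1263\ldots\quad\text{per site}. \tag{2.7}$$

## 3. Product states of one triangle

If $J_x+J_y=0$, then (1.1) forces $J_x=J_y=0$. So $\kappa$ is well defined, and

$$(J_x,J_y,J_z)\propto(2+2\kappa,\ 2-2\kappa,\ \kappa^2-1).$$

The couplings are pairwise distinct exactly when

$$\kappa\ne0,\ \pm1,\ \pm3 . \tag{3.1}$$

We first recall the spectrum of one triangle for $S=\frac12$ [6]. In terms of the total spin $T$ of the triangle,

$$\mathbf h=\tfrac12\sum_\alpha J_\alpha\bigl((T^\alpha)^2-\tfrac14\bigr).$$

This vanishes on the states of total spin $\frac12$. On the symmetric states $|\frac32\rangle,|-\frac12\rangle$, and likewise on their spin-flipped partners, it acts by

$$\frac14\begin{pmatrix}4J_z+J_x+J_y&\sqrt3\,(J_x-J_y)\\ \sqrt3\,(J_x-J_y)&3(J_x+J_y)\end{pmatrix}.$$

By (1.1) this matrix has trace $J$ and determinant zero. Thus $\mathbf h/J$ is the orthogonal projector onto the span of

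$$\kappa|\!\uparrow\uparrow\uparrow\rangle+|\!\uparrow\downarrow\downarrow\rangle+|\!\downarrow\uparrow\downarrow\rangle+|\!\downarrow\downarrow\uparrow\rangle$$

and its spin flip. The overlaps of these two vectors with $\bigotimes_k(|\!\uparrow\rangle+z_k|\!\downarrow\rangle)$ are $f$ and $g$.

For general spin put $d=2S$, and realize each spin as the symmetric part of $d$ spins $\frac12$. Then $\mathbf h_v$ is $1/d$ times the sum of the spin-$\frac12$ operators $\mathbf h$ over the $d^3$ ways to pick one constituent at each corner. Therefore $\mathbf h_v\ge0$. A state is killed by $\mathbf h_v$ exactly when its contractions with the two vectors above vanish.

It is convenient to say this in the dual space. Let $P=(\mathbb P^1)^N$, with one coordinate $z_i$ for each site. Let $\mathcal O(d)$ be the line bundle of degree $d$ in every variable. The dual of the Hilbert space is

$$\mathcal A=H^0(P,\mathcal O(d)),$$

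the space of polynomials of degree at most $d$ in each $z_i$. Pairing with a product state is evaluation at a point of $P$.

Write $f_v,g_v$ for the forms (2.3) in the variables of the triangle $v$. Let $\mathcal R(G)\subset\mathcal A$ be spanned by all products $f_vp$ and $g_vp$, where $p$ has degree at most $d-1$ in the variables of $v$ and at most $d$ in the others. We have shown that

$$\ker\mathbf H=\mathcal R(G)^\perp . \tag{3.2}$$

Let us now describe $E$. Equations (2.3) say that $z_1,z_2,z_3$ are the three roots of a cubic from the pencil

$$C_s(z)=z^3+\kappa sz^2-\kappa z-s,\qquad s\in\mathbb P^1 . \tag{3.3}$$

In other words, they form a fiber of the degree three map

$$s=\rho(z)=\frac{z(z^2-\kappa)}{1-\kappa z^2}.$$

The roots at $s=\infty$ are distinct. The discriminant of (3.3) is

$$4\kappa^3s^4+(\kappa^4+18\kappa^2-27)s^2+4\kappa^3 .$$

Since $\kappa^4\mp8\kappa^3+18\kappa^2-27=(\kappa\mp3)^3(\kappa\pm1)$, condition (3.1) ensures that it has four simple zeros. We call them the *branch values*. A triple root of the cubic would give a multiple zero. So near a branch value

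$$C_s(z)=\bigl(z-\xi(s)\bigr)\bigl((z-\eta(s))^2-\delta(s)\bigr), \tag{3.4}$$

where $\xi\neq\eta$, and $\delta$ is a local coordinate vanishing at the branch value.

It follows that $E$ is smooth, with local coordinate $\sqrt\delta$ at the points over a branch value. It is a six-sheeted cover of the $s$-line. The monodromy is transitive on the three roots and contains a transposition, so $E$ is connected. There are twelve ramification points, and the Riemann–Hurwitz formula gives genus one.

Each function $z_k$ has degree two on $E$. Put $L_k=z_k^*\mathcal O(1)$. Four of the twelve ramification points have $z_1=z_2$. They are the zeros of $z_1-z_2$, viewed as a section of $L_1L_2$. They are also the ramification points of $z_3$, which form a divisor of $L_3^2$. Hence

$$L_3^2\cong L_1L_2, \tag{3.5}$$

and similarly for permutations of the indices.

## 4. Product states of the cluster

Let $X=X_G\subset P$ be the subscheme defined by all $f_v$ and $g_v$, and let $\mathcal I$ be its ideal sheaf. A coloring $c$ gives an embedding $z\mapsto(z_{c(i)})_i$ of $E$ into $X$, whose image we denote by $E_c$. Two colorings have the same image exactly when they differ by a permutation of the colors. We claim:

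*$X$ is a reduced curve and a local complete intersection. Its components are the $Z/6$ curves $E_c$, and its dualizing line bundle satisfies*

$$\deg\omega_X|_{E_c}=4\bigl(K(c)-3\bigr). \tag{4.1}$$

Each triangle defines a morphism $X\to E$, and hence a morphism from $X$ to the $s$-line. The latter equals $\rho(z_i)$ for each of the three sites of the triangle. As $G$ is connected, all triangles define the same morphism $s$. So $X$ parametrizes a value of $s$ together with a distribution of the three roots of $C_s$ over the corners of every triangle. Away from the branch values, $X$ is an unramified cover of the $s$-line whose sheets are the colorings.

Now take a point of $X$ over a branch value. One site in each triangle carries the simple root, and near our point it satisfies $z_i=\xi(s)$. At the other sites put $z_i=\eta(s)+\varepsilon_i$. By (3.4) the remaining equations are

$$\varepsilon_i^2=\delta,\qquad \varepsilon_i+\varepsilon_j=0\quad\text{for such sites }i\ne j\text{ in one triangle}.$$

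These sites form paths and rings, say $n$ in all. The rings have even length, so each path or ring contributes exactly one variable. The analytic local ring of $X$ is therefore

$$\mathbb C\{\varepsilon_1,\dots,\varepsilon_n\}\big/\bigl(\varepsilon_2^2-\varepsilon_1^2,\ \dots,\ \varepsilon_n^2-\varepsilon_1^2\bigr). \tag{4.2}$$

This is a complete intersection. It is generically reduced, hence reduced, and consists of $2^{n-1}$ lines.

On each line, give color $3$ to the sites with the simple root. Give color $1$ or $2$ to the other sites, according as their variable equals $\varepsilon_1$ or $-\varepsilon_1$. The result is a coloring $c$, the line is a germ of $E_c$, and $n$ is the number of chains of $c$ with colors $1,2$.

The dualizing sheaf of (4.2) is generated by the residue form $d\varepsilon_1/(\varepsilon_2\cdots\varepsilon_n)$. This form has a pole of order $n-1$ on each line. On $E_c$ there are four such points for each pair of colors, and the canonical bundle of $E$ is trivial. Summing the pole orders gives (4.1).

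Everything below is governed by the degree of $\mathcal O(d)\otimes\omega_X^{-1}$ on $E_c$, which is

$$\mu(c)=2dN-4\bigl(K(c)-3\bigr).$$

Each boundary site is an end of two open chains, and each open chain has two ends. So $K(c)=b+\ell(c)$, where $\ell(c)$ is the number of closed chains. By (2.1),

$$\mu(c)=2(d-1)N+6r+6-4\ell(c). \tag{4.3}$$

Closed chains are cycles of $G$, and they are almost independent. Suppose that a nonempty set of them has sum zero modulo $2$. Every site lies on exactly two chains, so this set contains every chain sharing a site with one of its members. By connectedness it consists of all the chains, which is possible only if $b=0$. We conclude that

$$\begin{aligned}&\text{if } b>0,\text{ the closed chains are linearly independent and }\ell(c)\le r;\\ &\text{if } b=0,\text{ then }\ell(c)\le r+1 .\end{aligned} \tag{4.4}$$

Independence modulo $2$ implies independence of the oriented cycles over $\mathbb C$. In all cases

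$$\mu(c)\ge2(d-1)N+2r+2>0 . \tag{4.5}$$

For $d=1$ this gives $K(c)-3<N/2$. Also $K(c)\ge3$, since three chains pass through any triangle. These are the bounds used in (2.6).

Inequality (4.5) has two consequences. First, $\omega_X(-d)$ has negative degree on every component of the reduced curve $X$, so it has no sections. By Serre duality, $H^1(X,\mathcal O_X(d))=0$. The Riemann–Roch formula $\chi(L)=\deg L-\frac12\deg\omega_X$ then yields

$$\dim H^0(X,\mathcal O_X(d))=\frac16\sum_c\bigl(2dN-2(K(c)-3)\bigr)=D . \tag{4.6}$$

Second, *for any union $Y$ of components of $X$, the restriction*

$$H^0(X,\mathcal O_X(d))\longrightarrow H^0(Y,\mathcal O_Y(d)) \tag{4.7}$$

*is surjective.* Indeed, let $Y'$ be the union of the other components. The ideal of $Y$ in $X$ is

$$\mathcal Hom(\mathcal O_{Y'},\mathcal O_X)=\omega_{Y'}\otimes\omega_X^{-1}.$$

By duality on $Y'$, the first cohomology of its twist by $\mathcal O(d)$ is dual to $H^0(Y',\omega_X(-d)|_{Y'})$. This space vanishes by (4.5).

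## 5. The Koszul complex

In view of (3.2) and (4.6), we have to study the restriction map

$$\mathrm{res}:\ \mathcal A/\mathcal R(G)\longrightarrow H^0(X,\mathcal O_X(d)). \tag{5.1}$$

Let $\mathcal O(-v)$ be the line bundle on $P$ of degree $-1$ at the three sites of $v$ and degree $0$ elsewhere. Put $F=\bigoplus_v\mathcal O(-v)^{\oplus2}$. The forms $f_v,g_v$ define a map $F\to\mathcal O_P$ with image $\mathcal I$, and a Koszul complex

$$\cdots\longrightarrow\Lambda^2F\longrightarrow F\longrightarrow\mathcal O_P . \tag{5.2}$$

Its homology sheaves are supported on $X$. The zeroth is $\mathcal O_X$, and we denote the first by $\mathcal H$.

Call a connected set of triangles *tight* if it has at least two triangles and, regarded as a cluster, at most three boundary sites. If $b=0$, the whole of $G$ is tight. We claim that, for $q\ge1$,

$$H^q(P,\Lambda^qF(d))=0\qquad\text{unless } d=1\text{ and } b=0, \tag{5.3}$$

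$$H^q(P,\Lambda^{q+1}F(d))=0\qquad\text{unless } d=1\text{ and } G\text{ has a tight set}. \tag{5.4}$$

The bundle $\Lambda^pF(d)$ is a sum of line bundles. Each is specified by multiplicities $m_v\in\{0,1,2\}$ with $\sum_v m_v=p$, and has degree $d-\sum_{v\ni i}m_v$ at the site $i$. By the Künneth formula, it has no cohomology if some degree equals $-1$. Otherwise its cohomology lies in a single degree $q$, equal to the number of sites where the degree is at most $-2$.

Consider a summand with nonzero cohomology and $q\geq1$. Let $U_1,U_2$ be the sets of triangles of multiplicity $1,2$, and let $n_1,n_2$ be their sizes.

For $d\ge3$ there is no such summand. For $d=2$, the number $q$ counts the edges inside $U_2$. Then $n_2\ge2$ and $q\le\min\bigl(\frac32n_2,\binom{n_2}2\bigr)$, while $p\ge2n_2$. This gives $p-q\ge2$.

For $d=1$, the sum of the multiplicities at a site must differ from $2$. So no edge joins two triangles of $U_1$, and every site of a triangle of $U_2$ is shared with another triangle of $U_1\cup U_2$. Introduce three counts:

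- $a$ is the number of edges between $U_1$ and $U_2$;
- $t$ is the number of edges inside $U_2$;
- $u$ is the number of sites lying in exactly one triangle of $U_1\cup U_2$.

Then

$$3n_1=a+u,\qquad 3n_2=a+2t,\qquad q=a+t,$$

and therefore

$$p-q=n_1+2n_2-a-t=\frac{t+u}3 .$$

As $q\ge1$, some connected component of $U_1\cup U_2$ has at least two triangles. It has at most $u$ boundary sites. If $p=q$, then $u=0$, so this component is all of $G$ and $b=0$. If $p=q+1$, then $u\le3$, so the component is tight. This proves (5.3) and (5.4).

Now let $\mathbb H$ be the degree zero hypercohomology of (5.2) twisted by $\mathcal O(d)$, with $\Lambda^pF$ placed in degree $-p$. We compute it by the two standard spectral sequences.

The first starts from the groups $H^q(P,\Lambda^pF(d))$. The cokernel of $H^0(P,F(d))\to H^0(P,\mathcal O(d))$ is $\mathcal A/\mathcal R(G)$. The natural map $\mathcal A/\mathcal R(G)\to\mathbb H$ is surjective when the groups (5.3) vanish, and injective when the groups (5.4) vanish.

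The second starts from the cohomology of the homology sheaves. These live on a curve, so only $H^0$ and $H^1$ occur and the sequence degenerates. It gives

$$0\longrightarrow H^1(X,\mathcal H(d))\longrightarrow\mathbb H\longrightarrow H^0(X,\mathcal O_X(d))\longrightarrow0 .$$

Comparing the two, we obtain

$$\mathrm{res}\text{ is surjective, unless possibly } d=1\text{ and } b=0, \tag{5.5}$$

$$\ker\mathrm{res}\cong H^1(X,\mathcal H(d))\quad\text{if } d\ge2\text{ or } G\text{ has no tight set}. \tag{5.6}$$

## 6. Relations among the local constraints

The purpose of this section is to prove that

$$H^1(X,\mathcal H(d))=0\qquad\text{unless } d=1\text{ and } r=1 . \tag{6.1}$$

The curve $X$ is a local complete intersection of codimension $N-1$, given by $2V$ equations. By (2.1), $2V-(N-1)=r$. Locally we can change the basis of $F$ so that $N-1$ of the equations form a regular sequence and the other $r$ are identically zero. Hence $\mathcal H$ is a vector bundle of rank $r$ on $X$, and there is an exact sequence of vector bundles

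$$0\longrightarrow\mathcal H\longrightarrow F|_X\longrightarrow\mathcal I/\mathcal I^2\longrightarrow0 . \tag{6.2}$$

By Serre duality, (6.1) means that every morphism $\mathcal H(d)\to\omega_X$ vanishes. Since $X$ is reduced, it suffices to check this on each $E_c$.

At a general point of $E_c$ the curve $X$ is smooth. There $\mathcal H$ is the kernel of the map $F\to\Omega_P$ which sends the generators to $df_v$ and $dg_v$. The summand of $F|_{E_c}$ belonging to $v$ is the conormal bundle of $E$ in $(\mathbb P^1)^3$. It consists of the forms $\sum_{i\in v}t_i\,dz_i$ whose pullback to $E$ vanishes. So a section of $\mathcal H|_{E_c}$ is a collection of such forms, one for each triangle, with total sum zero in $\Omega_P$.

Such collections can be written down explicitly. Fix a nonzero holomorphic differential $d\lambda$ on $E$. For a site $i$ of color $k$ put

$$\theta_i=\frac{d\lambda}{dz_k}\,dz_i .$$

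This is a rational section of the $i$-th summand of $\Omega_P|_{E_c}$, and its pullback to $E$ is $d\lambda$. Its only poles are simple poles at the four ramification points of $z_k$.

A *flow* is a set of numbers $\varphi_{v,i}$, defined for $i\in v$, such that

$$\sum_{i\in v}\varphi_{v,i}=0\ \text{ for each triangle } v,\qquad \sum_{v\ni i}\varphi_{v,i}=0\ \text{ for each site } i .$$

Flows vanish at the boundary sites and form the $r$-dimensional cycle space of $G$. To a flow we assign the collection

$$\Bigl(\sum_{i\in v}\varphi_{v,i}\,\theta_i\Bigr)_v . \tag{6.3}$$

The first condition on $\varphi$ makes each entry conormal, and the second makes the entries add up to zero. Thus (6.3) is a rational section of $\mathcal H|_{E_c}$. The sections obtained from a basis of flows form a basis of the general fiber.

The section (6.3) has at most twelve poles, all simple. If the flow runs along a closed chain of $c$, only two colors occur, and there are at most eight poles.

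A morphism $\mathcal H(d)\to\omega_X$ sends (6.3) to a rational section of a line bundle of degree $-\mu(c)$, with no additional poles. This section must vanish if $\mu(c)$ exceeds the number of poles. So the morphism vanishes on $E_c$ in either of two situations:

1. $\mu(c)>12$;
2. $\mu(c)>8$, and the closed chains of $c$ span the cycle space.

For $r=0$ we have $\mathcal H=0$. The other cases of (6.1) are as follows.

- Let $d\ge2$ and $r\geq1$. Then $V\ge6$ and $N\ge9$, so (4.5) gives $\mu(c)>12$.
- Let $d=1$ and $b=0$. Then $G$ is tight and $r\ge6$ by Appendix A, so (4.5) gives $\mu(c)\ge14$.
- Let $d=1$, $b>0$, $r\ge2$ and $\ell(c)<r$. Then (4.3) gives $\mu(c)\ge2r+10\ge14$.
- Let $d=1$, $b>0$, $r\ge2$ and $\ell(c)=r$. Then $\mu(c)=2r+6\ge10$, and the closed chains span the cycle space by (4.4).

This proves (6.1).

## 7. From the local constraints to the ground space

It remains to remove the restrictions on $G$ in (5.5) and (5.6). Both concern $d=1$ only, and both matter for periodic clusters.

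*The map* res *is always surjective.* By (5.5) we may assume $b=0$. Delete a triangle $v$ whose removal leaves $G$ connected, for instance a leaf of a spanning tree. The cluster $G-v$ has the same sites as $G$, and three of them are boundary sites. So $\mathcal A$ maps onto $H^0(X_{G-v},\mathcal O(d))$ by (5.5). By Sec. 4, the curve $X_G$ is a union of components of $X_{G-v}$. The claim follows from (4.7).

*The map* res *is injective unless $d=1$ and $r=1$.* Equivalently, we must show that

$$\mathcal R(G)=H^0(P,\mathcal I(d)). \tag{7.1}$$

We use induction on $V$. If $d\ge2$, or if $G$ has no tight set, then (7.1) follows from (5.6) and (6.1).

Suppose that $G$ has a tight set. Appendix A shows that $r\ge6$. It also provides two non-adjacent vertices $v_1,v_2$ of degree three such that

$$G_1=G-v_1,\qquad G_2=G-v_2,\qquad G_0=G-v_1-v_2$$

are connected. These three clusters have the same sites as $G$. Each of $G_1,G_2$ has $r-2\ge4$ independent cycles, so (7.1) holds for them by induction.

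Let $\mathcal I_1,\mathcal I_2$ be the ideal sheaves of $X_{G_1},X_{G_2}$ in $P$. Every triangle of $G$ belongs to $G_1$ or $G_2$, so $\mathcal I=\mathcal I_1+\mathcal I_2$. The intersection $\mathcal I_1\cap\mathcal I_2$ is the ideal sheaf $\mathcal I_Y$ of the reduced curve $Y=X_{G_1}\cup X_{G_2}$, which is a union of components of $X_{G_0}$.

By the surjectivity of res for $G_0$ and by (4.7), the space $\mathcal A$ maps onto $H^0(Y,\mathcal O_Y(d))$. Since $H^1(P,\mathcal O(d))=0$, it follows that $H^1(P,\mathcal I_Y(d))=0$. The exact sequence

$$0\longrightarrow\mathcal I_Y\longrightarrow\mathcal I_1\oplus\mathcal I_2\longrightarrow\mathcal I\longrightarrow0$$

now gives

$$H^0(\mathcal I(d))=H^0(\mathcal I_1(d))+H^0(\mathcal I_2(d))=\mathcal R(G_1)+\mathcal R(G_2)=\mathcal R(G).$$

This completes the induction.

We can now prove the theorem. Since $X$ is reduced, $H^0(P,\mathcal I(d))$ consists of all polynomials in $\mathcal A$ that vanish at the points of $X$. Its annihilator is therefore the span of the states (2.4). By surjectivity and (4.6), this span has dimension $D$. By (3.2) it lies in $\ker\mathbf H$, with codimension $\dim\ker\mathrm{res}$.

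This codimension is zero unless $d=r=1$. If $d=r=1$, there is no tight set, so (5.6) applies. Appendix B shows that $H^1(X,\mathcal H(1))$ is then one-dimensional. The theorem is proved.

## 8. Miscellanea

#### Trees and rings

If $G$ is a tree, then $N=2V+1$, $Z=3\cdot2^V$, and $K(c)=V+2$ for every coloring. Hence

$$\dim\ker\mathbf H=2^V\bigl(2S(2V+1)+1-V\bigr).$$

For $S=\frac12$ this is $2^V(V+2)$.

For a ring of $n$ triangles, with $n\ge6$ even, we have $N=2n$ and $Z=2^n+2$. Six colorings have $K(c)=n+1$, and the rest have $K(c)=n$. For $S=\frac12$, including the additional state,

$$\dim\ker\mathbf H=2^n\Bigl(\frac n3+1\Bigr)+\frac{2n}3+1 .$$

The leading term is the same as the one reported in [8] for the XXZ sawtooth chain.

#### A periodic cluster

For the periodic kagome cluster with seven hexagons and $21$ sites, $G$ is the Heawood graph. It has $24$ perfect matchings, and the complement of each is a single cycle. So $Z=48$ and $K(c)=3$ for all $c$. The degeneracy is $672\,S$.

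#### The XXZ limit

The dimension of a kernel can only increase in a limit. So (2.5) is a lower bound for the degeneracy at the six excluded points of (1.1).

On the other hand, every coloring state of the XXZ point is a limit of states (2.4), so their span has dimension at most $D$. Consequently, whenever these states exhaust the XXZ ground space, its dimension must equal $D$. This allows a comparison with the spin-$\frac12$ numerical tables of [5], which play no role in the proof.

For the open chain of five triangles, the tabulated sector dimensions add up to

$$2(1+6+16+26+31+32)=224=2^5\cdot7,$$

as predicted.

Two adjacent hexagons of $G$ with one more triangle attached have $N=21$, $b=9$, $Z=732$ and $\sum_c\ell(c)=156$. Formula (2.5) gives $3608$. The $21$-site open cluster of [5] has the same number of colorings, namely $244$ with one color fixed. Its tabulated sectors have dimensions $1,10,44,112,187,231,243$. Adding their spin flips, and taking the limiting value $244$ in the eight remaining sectors, we again get $3608$.

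## 9. Concluding remarks

We have determined the ground space of the XYZ magnet along the line (1.1), away from its XXZ and Ising points. The answer does not depend on the position on the line. It is also unchanged if the terms $\mathbf h_v$ are given arbitrary positive weights.

The full anisotropy is essential to the proof. It makes the pencil (3.3) meet the discriminant transversally, so that the only singularities of $X$ are the complete intersections (4.2). At the XXZ point the four branch values merge in pairs into two cubics with a triple root. All the components then pass through the two fully polarized states, and the argument breaks down. We do not determine the total degeneracy there.

Clusters with odd cycles are also left aside. An odd ring forces its variable in (4.2) to vanish, which produces isolated points of $X$ and changes the count.

## Appendix A

We prove the following statement.

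*If $G$ has a tight set $U$, then $r\ge6$. Moreover, there are non-adjacent vertices $v_1,v_2$ of degree three such that $G-v_1$, $G-v_2$ and $G-v_1-v_2$ are connected.*

Regard $U$ as a cluster. Let its two bipartite classes have $n$ and $n'$ triangles, carrying $\beta$ and $\beta'$ boundary sites. Then $3n-\beta=3n'-\beta'$ and $\beta+\beta'\le3$. Up to exchanging the classes,

$$(\beta,\beta')=(0,0),\ (1,1)\ \text{ or }\ (3,0).$$

A triangle of the first class with $x$ boundary sites has $\binom{3-x}2\ge3-2x$ pairs of neighbors. There are no cycles of length four, so no pair occurs twice. Hence

$$3n-2\beta\le\binom{n'}2 .$$

In the first two cases $n=n'\geq1$, and this inequality forces $n'\ge7$. In the third case $n=n'+1$. A triangle of the second class has three distinct neighbors, so $n'\ge2$, and the inequality forces $n'\ge6$. By (2.1), in all cases $U$ has at least six independent cycles. The same is then true of $G$.

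Next, consider any cluster whose cycles are pairwise vertex-disjoint. It has $6r\le V=2r-2+b$, that is, $4r\le b-2$. So a cluster with $4r>b-2$ has two distinct cycles with a common vertex.

As the degrees are at most three, these two cycles share an edge. Their union therefore contains two vertices joined by three internally disjoint paths. Either of these vertices has degree three, and its three neighbors stay connected to one another after it is deleted. So deleting it does not disconnect any connected graph containing the three paths.

Apply this to $U$ to find $v_1$. The cluster $U-v_1$ has at least four independent cycles and at most six boundary sites, so the argument applies again and gives $v_2$. The vertex $v_2$ has degree three in $U-v_1$, so it is not adjacent to $v_1$. All three required graphs are connected.

## Appendix B

Let $d=1$ and $r=1$. We show that $\dim H^1(X,\mathcal H(1))=1$.

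Now $\mathcal H$ is a line bundle. Taking determinants in (6.2), and using the adjunction formula $\omega_X=\omega_P\otimes\det(\mathcal I/\mathcal I^2)^{-1}$, we get

$$\mathcal H(1)\otimes\omega_X^{-1}=\bigl(\det F\otimes\omega_P^{-1}\otimes\mathcal O(1)\bigr)\big|_X .$$

The bundle on the right has degree $+1$ in the variable of each boundary site and $-1$ in the variable of each shared site.

Orient the unique cycle of $G$, and orient all other edges away from it. Every triangle then has exactly one incoming edge. To each triangle assign the line bundle of degree $-2$ at its incoming site and $+1$ at its other two sites. This bundle is trivial on $X$ by (3.5). The product of these bundles over all triangles is the bundle on the right above.

Thus $\mathcal H(1)\cong\omega_X$, and $H^1(X,\mathcal H(1))$ is dual to $H^0(X,\mathcal O_X)$. It remains to show that $X$ is connected.

By (4.2), the curves $E_c$ and $E_{c'}$ meet if $c'$ is obtained from $c$ by exchanging the two colors along one chain. We first use such exchanges to remove color $3$ from the cycle. Suppose that a site $i$ on the cycle has color $3$.

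If its two neighbors on the cycle have different colors, exchange colors $1,2$ on the chain through one of them. This chain does not contain the other neighbor. Otherwise it would run through all the remaining sites of the cycle, which are odd in number, and the two neighbors would have the same color.

We may therefore assume that both neighbors have the same color, say $1$. The chain of colors $2,3$ through $i$ then contains no other site of the cycle. Exchanging its colors lowers the number of sites of color $3$ on the cycle.

In the end the cycle is colored alternately by $1$ and $2$, and this is unique up to a permutation of the colors. We now work outwards along the trees attached to the cycle. In a triangle whose incoming site already has the desired color, the other two colors can be exchanged along a chain that stays farther out in the tree. Hence any two colorings are related by exchanges and a permutation of the colors, and $X$ is connected.
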